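\documentclass[letterpaper]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\dc}{\mathrm{d}^c}
\newcommand{\hq}{/\!/}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}
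\newcommand{\fu}{\mathfrak{u}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\im}{Im}

\title{Positive polarizations and K\"ahler reduction\\ at arbitrary levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a Lie group $G$ act properly on a normal K\"ahler space with momentum map $\mu$. We prove that $\mu^{-1}(\alpha)/G_\alpha$ is a normal K\"ahler space whenever $\alpha$ admits a positive polarization. This includes $\alpha=0$ and, if $G$ is connected and solvable, every $\alpha$. Conversely, every natural K\"ahler reduction at the level $\alpha$ comes from exactly one positive polarization. Without a polarization the conclusion can fail completely: we give a free action on a K\"ahler manifold whose reduced space is a compact $4$-manifold with no complex structure.
\end{abstract}

Let $X$ be a normal complex space with a K\"ahler form $\omega$. Thus $\omega$ is a form on the regular part $X_{\rm reg}$, and near each point of $X$ it equals $\de\dc\rho$, where $\rho$ is smooth and strictly plurisubharmonic in a local embedding. Here $\dc\rho=-\de\rho\circ J$. Any smooth local solution of $\de\dc\rho=\omega$ is called a \emph{potential}. Let a Lie group $G$ with Lie algebra $\fg$ act properly on $X$ by holomorphic transformations preserving $\omega$. Let $\mu:X\to\fg^*$ be a smooth equivariant map with $\de\mu^\xi=\imath_{\tilde\xi}\omega$ on $X_{\rm reg}$, where $\tilde\xi$ is the vector field induced by $\xi\in\fg$. We call such an $X$ a \emph{Hamiltonian K\"ahler $G$-space}. For $\alpha\in\fg^*$ with stabilizer $G_\alpha$ put
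\[
\cM=\mu^{-1}(\alpha),\qquad p:\cM\to X_\alpha=\cM/G_\alpha .
\]

Heinzner and Stratmann \cite{HS} proved that $X_0$ is a normal K\"ahler space if $X$ is a manifold. For compact groups the theory goes back to \cite{GS,HHL,HL,Sja}. There $X$ may be singular, and a nonzero level is shifted to zero by taking the product with a coadjoint orbit. For non-compact groups a coadjoint orbit usually has no invariant K\"ahler structure, and that argument is not available. In this paper we determine the levels at which K\"ahler reduction can be carried out.

A \emph{positive polarization} at $\alpha$ is an $\Ad(G_\alpha)$-stable complex subalgebra $\fp\subset\fg^\C$ which is a maximal isotropic subspace for $\alpha([\,\cdot\,,\cdot\,])$ and satisfies
\[
c(\zeta):=\alpha([\eta,\xi])\geq 0\qquad\text{for all }\zeta=\xi+i\eta\in\fp .
\]
The form $c$ may be degenerate, and for real polarizations it is zero. Write $\tilde\zeta=\tilde\xi+J\tilde\eta$. A local function on $X$ is \emph{$\fp$-invariant} if it is annihilated by all $\tilde\zeta$ with $\zeta\in\fp$. Let $\cO^\fp$ be the sheaf of those functions $f$ on $X_\alpha$ for which $f\circ p$ is locally the restriction to $\cM$ of a $\fp$-invariant holomorphic function.

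\begin{theorem}\label{thm:complex}
Let $X$ be a Hamiltonian K\"ahler $G$-space and $\fp$ a positive polarization at $\alpha$. Then $(X_\alpha,\cO^\fp)$ is a normal complex space. If $x\in\cM$ is a smooth point of $X$, the germ of $X_\alpha$ at $p(x)$ is isomorphic to the germ of $(T_xX/\fp\cdot x)\hq G_x$ at the origin.
\end{theorem}

Call a potential $\rho$ \emph{adapted} if
\begin{equation}\label{eq:adapted}
\tilde\zeta(\rho)=\im\,(\mu-\alpha)(\zeta)\qquad\text{for all }\zeta\in\fp .
\end{equation}
As in \cite{HHL,HS}, a \emph{K\"ahler structure} on the quotient means a family of continuous strictly plurisubharmonic local functions whose differences are locally real parts of holomorphic functions.

\begin{theorem}\label{thm:kaehler}
In the situation of Theorem~\ref{thm:complex} there is a $G_x$-invariant adapted potential near every $x\in\cM$. The restrictions of these potentials to $\cM$ descend locally to $X_\alpha$ and define a K\"ahler structure. If $X$ is a manifold, the orbit type strata of $X_\alpha$ are complex submanifolds, and on each of them this structure is the reduced symplectic form.
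\end{theorem}

For $\alpha=0$ and $\fp=\fg^\C$ we recover Theorems~1 and~3 and the K\"ahler structure of \cite{HS}, now also for singular $X$. The proof does not use these results. Auslander and Kostant \cite[Chapter II]{AK} showed that every linear form on the Lie algebra of a simply connected solvable group has a positive polarization, stable under the full stabilizer. (The two sign conventions for positivity are exchanged by $\fp\mapsto\bar\fp$.) Passing to the universal covering group gives the following.

\begin{corollary}\label{cor:solvable}
If $G$ is connected and solvable, then $X_\alpha$ is a normal K\"ahler space for every Hamiltonian K\"ahler $G$-space $X$ and every $\alpha\in\fg^*$.
\end{corollary}

Parabolic subalgebras provide positive polarizations at all levels of compact groups, at the hyperbolic levels of connected real semisimple groups, and at the semisimple levels of connected complex semisimple groups.

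Our next result is a converse. Consider the Hamiltonian K\"ahler $G$-manifolds on which $G$ acts freely. A \emph{natural K\"ahler reduction at $\alpha$} assigns to each such $X$ a complex structure $I_X$ on the manifold $X_\alpha$, subject to two conditions:
\begin{enumerate}
\item the reduced symplectic form is K\"ahler with respect to $I_X$;
\item every equivariant holomorphic embedding $X'\to X$, not necessarily closed, which pulls back $(\omega,\mu)$ to $(\omega',\mu')$ induces a holomorphic map $X'_\alpha\to X_\alpha$.
\end{enumerate}

\begin{theorem}\label{thm:natural}
For every Lie group $G$ and every $\alpha\in\fg^*$, Theorem~\ref{thm:complex} gives a bijection between the positive polarizations at $\alpha$ and the natural K\"ahler reductions at $\alpha$.
\end{theorem}

One might still hope that every reduced space is K\"ahler for some non-natural choice of complex structure. This is false. Call a symplectic manifold \emph{flat} if it has a Darboux atlas with affine transition maps.

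\begin{theorem}\label{thm:flat}
For each $n\ge1$ there are a connected Lie group $G$ and a level $\alpha$ with the following property. Every flat symplectic $2n$-manifold with integral symplectic class is symplectomorphic to $X_\alpha$ for some Hamiltonian K\"ahler $G$-manifold $X$ with free action.
\end{theorem}

\begin{corollary}\label{cor:example}
There is a free proper Hamiltonian action of a connected Lie group on a K\"ahler manifold for which one of the reduced spaces is a compact $4$-manifold that is not homeomorphic to any normal complex space.
\end{corollary}

We do not prove that \emph{every} pair $(G,\alpha)$ without a positive polarization has a non-K\"ahler reduced space. For such pairs in general, Theorem~\ref{thm:natural} excludes only the natural structures.

The plan of Sections~\ref{sec:slice}--\ref{sec:kaehler}, which is to pass to the compact isotropy group by means of a slice and a potential, is that of \cite{HS}. Our slices are transversal to $\fp$ instead of $\fg^\C$. The key step is an infinitesimal version of Kiselman's minimum principle \cite{Kis}, in which positivity of $\fp$ makes up for missing invariance. The reduction of polarizations under free actions is a familiar idea from geometric quantization \cite{GS}. A pseudo-K\"ahler reduction involving certain coadjoint orbits of non-compact groups was recently studied by Barbieri and Galasso \cite{BG}.

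\section{Polarizations and vector fields}

\subsection{The real part of a polarization}

Until the end of Section~\ref{sec:kaehler} we fix a positive polarization $\fp$ at $\alpha$. Put $\fd=\fp\cap\fg$. By maximality $\fp$ is its own orthogonal space for $\alpha([\,\cdot\,,\cdot\,])$, and it contains $\fg_\alpha$. The form $c(\zeta)=\frac i2\alpha([\bar\zeta,\zeta])$ is Hermitian and semidefinite on $\fp$. If $c(\zeta)=0$, the Cauchy--Schwarz inequality gives $\alpha([\bar\zeta,\fp])=0$, so $\bar\zeta\in\fp$. Thus, for $\zeta\in\fp$,
\begin{equation}\label{eq:null}
c(\zeta)=0\iff\zeta\in\fd^\C .
\end{equation}

Let $D$ be the closed subgroup of those $g\in G$ for which $\Ad(g)$ preserves $\fp$ and $\alpha|_\fp$. It contains $G_\alpha$ and has Lie algebra $\fd$. It acts on the affine space
\[
\cA=\{\beta\in\fg^* : \beta|_\fp=\alpha|_\fp\},
\]
whose dimension is $\dim\fg-\dim_\C(\fp+\bar\fp)=\dim\fd-\dim\fg_\alpha$. Hence $D\cdot\alpha$ is open in $\cA$, and
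\[
\cN=\mu^{-1}(D\cdot\alpha)=D\cdot\cM
\]
is open in $\mu^{-1}(\cA)$. The natural map
\begin{equation}\label{eq:ND}
X_\alpha\to\cN/D
\end{equation}
is a continuous bijection. Local sections of $D\to D\cdot\alpha$ show that it is a homeomorphism.

\subsection{Calculus at singular points}

The $(1,0)$-parts $Z_\zeta=\frac12(\tilde\zeta-iJ\tilde\zeta)$ are holomorphic vector fields on $X$. They depend complex linearly on $\zeta\in\fg^\C$ and satisfy $[Z_\zeta,Z_{\zeta'}]=-Z_{[\zeta,\zeta']}$. Such a Lie algebra of vector fields on a complex space integrates to a local holomorphic group action \cite{Kau}. Equivariance of $\mu$ gives $\tilde\eta(\mu^\xi)=\mu^{[\xi,\eta]}$.

The next two facts are standard, and they are not needed if $X$ is a manifold. We write $T_xX$ for the Zariski tangent space.

\begin{lemma}\label{lem:singular}
\emph{(a)} Embed the germ $(X,x)$ in $(T_xX,0)$. If a smooth function $u$ near $0$ vanishes on $X$, then $\de u(0)=0$.

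\emph{(b)} A smooth real function $u$ on $X$ which is pluriharmonic on $X_{\rm reg}$ is locally the real part of a holomorphic function.
\end{lemma}

\begin{proof}
(a) We may take $u$ real. Let $F$ be the part of its Taylor series which does not involve $\bar z$. Then $F$ vanishes along every holomorphic arc in $(X,x)$. By Artin approximation \cite{Art} it vanishes along every formal arc. The completed local ring of $X$ is reduced, so $F$ lies in the completed ideal of $X$. The elements of this ideal have no linear term.

(b) On a resolution of singularities $u$ becomes pluriharmonic, and it is constant on the compact fiber over a given point. Normalize the local holomorphic functions with real part $u$ to be real on that fiber. They then glue near the fiber, and the result descends by normality.
\end{proof}

By (a), the differential of a smooth function on $X$ is well defined on $T_xX$. By (b), every potential is strictly plurisubharmonic.

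\begin{lemma}\label{lem:cocycle}
For any potential $\rho$ the functions
\[
f_\zeta=(\mu-\alpha)(\zeta)-2iZ_\zeta\rho,\qquad\zeta\in\fg^\C,
\]
are holomorphic and satisfy
\begin{equation}\label{eq:cocycle}
Z_\zeta f_{\zeta'}-Z_{\zeta'}f_\zeta+f_{[\zeta,\zeta']}=-\alpha([\zeta,\zeta']).
\end{equation}
Extend $\rho$ to a strictly plurisubharmonic function near $0\in T_xX$ and put $\omega_x=\de\dc\rho(0)$. Then $\de\mu^\xi=\omega_x(\tilde\xi,\cdot\,)$ on $T_xX$ for all $\xi\in\fg$.
\end{lemma}

\begin{proof}
Let $\xi,\eta\in\fg$. On $X_{\rm reg}$ we have $\bar\partial\mu^\xi=\imath_{Z_\xi}\omega=2i\bar\partial(Z_\xi\rho)$. So $f_\xi$ is holomorphic there, and on $X$ by normality. Since $\omega$ has type $(1,1)$,
\[
Z_\xi\mu^\eta-Z_\eta\mu^\xi=\omega(\tilde\eta,\tilde\xi)=-\mu^{[\xi,\eta]},
\]
which gives \eqref{eq:cocycle}. For the last statement, extend $f_\xi$ and $Z_\xi$ holomorphically and apply Lemma~\ref{lem:singular}(a) to the identity defining $f_\xi$. It shows that the real forms $\de\mu^\xi$ and $\omega_x(\tilde\xi,\cdot\,)$ have the same $(0,1)$-part.
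\end{proof}

Put $\langle v,w\rangle=\omega_x(v,Jw)$. At a point $x\in\cM$ we have $\omega_x(\tilde\xi,\tilde\eta)=\alpha([\xi,\eta])$, and therefore
\begin{equation}\label{eq:norm}
|\tilde\zeta|^2=|\tilde\xi|^2+|\tilde\eta|^2+2\alpha([\eta,\xi]),\qquad\zeta=\xi+i\eta .
\end{equation}

\section{The compact case}

We use the following known results. Part (1) is contained in \cite{HHL,HL}, and \cite[Section 1]{GH} gives an exposition. Part (2) is contained in \cite{Hei}.

\begin{theorem}\label{thm:compact}
Let $V$ be a unitary representation of a compact Lie group $K$, and let $\pi:V\to V\hq K$ be the invariant theoretic quotient by $K^\C$.
\begin{enumerate}
\item Let $\varphi$ be a smooth $K$-invariant strictly plurisubharmonic exhaustion of $V$, and put $\cM_\varphi=\{v:\de\varphi_v(\fk^\C\cdot v)=0\}$. The $K^\C$-orbits through $\cM_\varphi$ are closed, and $\pi$ induces a homeomorphism $\cM_\varphi/K\to V\hq K$. The restriction of $\varphi$ to $\cM_\varphi$ descends to a continuous strictly plurisubharmonic function $\bar\varphi$ on $V\hq K$.
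\item Let $S\ni0$ be a closed $K$-stable analytic subset of a ball $B$ centered at $0$. Then $S\hq K=\pi(S)$ is analytic in the open set $\pi(B)$, and it is normal if $S$ is normal. Its local ring at $\pi(0)$ is $\cO_{S,0}^K$. A point of $B\cap\pi^{-1}(\pi(S))$ with closed $K^\C$-orbit belongs to $S$.
\end{enumerate}
\end{theorem}

Any germ at $0$ of a smooth invariant strictly plurisubharmonic function extends to an exhaustion as in (1). It suffices to take its regularized maximum with $a(|v|^2-\varepsilon^2)$ for small $\varepsilon$ and large $a$. Hence for such a germ $\varphi$ the map $\pi$ induces a homeomorphism of germs
\begin{equation}\label{eq:KN}
(\cM_\varphi\cap S)/K\to S\hq K .
\end{equation}

\section{Slices for a polarization}\label{sec:slice}

Fix $x\in\cM$. Its isotropy group $K=G_x$ is compact and contained in $G_\alpha$. All constructions in this section and the next are local near $x$. Neighborhoods are taken $K$-stable and are shrunk when necessary. Choose $K$-stable decompositions
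\[
\fd=\fk\oplus\fm,\qquad\fp=\fk^\C\oplus\fq,\qquad\fq=\fm\oplus\fr,
\]
where $\fq$ is a complex subspace containing $\fm^\C$, and $\fm$ and $\fr$ are real subspaces. Let $P$ be a complex Lie group with Lie algebra $\fp$, acting locally on $X$.

\begin{proposition}\label{prop:slice}
There is a normal $K$-stable analytic germ $S\subset X$ through $x$ with the following properties.
\begin{enumerate}
\item The map $\fq\times S\to X$, $(q,s)\mapsto\exp(q)\cdot s$, is a $K$-equivariant isomorphism of germs.
\item The map $\fm\times\fr\times S\to X$, $(m,r,s)\mapsto\exp(m)\exp(r)\cdot s$, is a homeomorphism of germs. It is a diffeomorphism if $X$ is smooth at $x$.
\item Put $\Sigma=\exp(\fr)\cdot S$. Then $\Sigma/K\to X/D$ is an open embedding, and $D_y=K_y$ for $y\in\Sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:norm} and positivity, an element $\zeta\in\fp$ has $\tilde\zeta(x)=0$ only if $\zeta\in\fk^\C$. So $\fq$ injects into $T_xX$. By averaging we obtain a $K$-equivariant holomorphic map $F:(X,x)\to(\fq,0)$ with $\de F_x(\tilde q)=q$ for all $q\in\fq$. Put $S=F^{-1}(0)$. By the implicit function theorem, the equation $F(\exp(-q)\cdot y)=0$ has a unique small solution $q=q(y)$, and it is holomorphic in $y$. This gives the inverse of the map in (1). Since $\fq\times S$ is normal, so is $S$.

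Being analytic and $K$-stable, $S$ is stable under the local action of $\exp\fk^\C$. Write $\exp(m)\exp(r)=\exp(q)k$ with $k\in\exp\fk^\C$ small. The map $(m,r)\mapsto q$ is tangent to the identity. So $(m,r,s)\mapsto(q,k\cdot s)$ is invertible, which proves (2).

By (2) the map in (3) is open. Suppose that $g\in D$ and that $y$ and $g\cdot y$ are points of $\Sigma$ close to $x$. By properness $g$ is close to $K$, so $g=\exp(m)k$ with $k\in K$ and small $m\in\fm$. Now (2) forces $m=0$.
\end{proof}

We embed $S$ equivariantly in $V=T_xS$, with $x$ going to $0$. In this way $X$ becomes $\fq\times S\subset\fq\oplus V=T_xX$. The holomorphic map
\[
\Psi:X\to S\hq K,\qquad\exp(q)\cdot s\mapsto\pi(s),
\]
is $K$-invariant. It is also $\fp$-invariant, because small elements of $P$ have the form $\exp(q)k$ with $k\in\exp\fk^\C$. By Theorem~\ref{thm:compact}(2), every holomorphic germ at $x$ which is invariant under both $K$ and $\fp$ factors through $\Psi$.

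\section{Adapted potentials}

\subsection{Existence}

\begin{proposition}\label{prop:potential}
There is a $K$-invariant adapted potential near $x$.
\end{proposition}

\begin{proof}
Since $\im(2iZ_\zeta\rho)=\tilde\zeta(\rho)$, a potential is adapted if and only if $f_\zeta=0$ for all $\zeta\in\fp$. Start with any $K$-invariant potential $\rho_0$ and its functions $f_\zeta$. For $\xi\in\fk$ the holomorphic function $f_\xi$ is real valued and vanishes at $x$, so it is zero.

The right hand side of \eqref{eq:cocycle} vanishes on $\fp$. Hence the vector fields $Z_\zeta+f_\zeta\,\partial/\partial t$ on $X\times\C$ define a local action $a\cdot(y,t)=(a\cdot y,t+b(a,y))$ of $P$. We have
\[
b(aa',y)=b(a,a'\cdot y)+b(a',y),\qquad b(k,y)=0\quad\text{for }k\in\exp\fk^\C .
\]
Define a holomorphic function by $h(\exp(q)\cdot s)=b(\exp q,s)$. Let $y=\exp(q)\cdot s$ and write $a\exp(q)=\exp(q')k$. Then
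\[
h(a\cdot y)=b(\exp q',k\cdot s)=b(a\exp q,s)=b(a,y)+h(y).
\]
Thus $Z_\zeta h=f_\zeta$ for $\zeta\in\fp$, and $\rho_0+\im h$ is adapted. The group $G_\alpha$ maps adapted potentials to adapted potentials, so we may average over $K$.
\end{proof}

\begin{remark}
By \eqref{eq:adapted} an adapted potential is annihilated by $\fd$. Proposition~\ref{prop:slice}(3) therefore extends it invariantly to the open set $D\cdot\Sigma$. For $\alpha=0$ we have $D=G$, and this is the invariant potential of \cite{HS}.
\end{remark}

\subsection{A minimum principle}

Let $\rho$ be as in Proposition~\ref{prop:potential}. Extend it to a $K$-invariant strictly plurisubharmonic function $\rho(q,v)$ near $0\in\fq\oplus V$.

\begin{proposition}\label{prop:minimum}
For small $v\in V$ the function $r\mapsto\rho(r,v)$ has a unique critical point $r(v)$ near $0\in\fr$. It is a minimum, and it depends smoothly and equivariantly on $v$. The function $\varphi(v)=\rho(r(v),v)$ is strictly plurisubharmonic near $0$, and
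\begin{equation}\label{eq:NSigma}
\cN\cap\Sigma=\{\exp(r(s))\cdot s : s\in\cM_\varphi\cap S\}.
\end{equation}
\end{proposition}

\begin{proof}
Let $H$ be the real Hessian of $\rho$ at $0$, and let $\zeta=\xi+i\eta\in\fq$. By \eqref{eq:adapted}, the derivative of $\rho$ in the constant direction $(\zeta,0)$ at a point $y=(q,s)$ of $X$ is $\im(\mu(y)-\alpha)(\zeta(q))$. Here $\zeta(q)\in\fp$ is the right logarithmic derivative of $\exp$ at $q$ in the direction $\zeta$, so $\zeta(0)=\zeta$. This expression vanishes at $x$. Differentiating it there and using Lemma~\ref{lem:cocycle}, we obtain
\begin{equation}\label{eq:hessian}
H(\zeta,w)=\omega_x(\tilde\eta,w)\quad\text{for all }w\in T_xX,\qquad H(\zeta,\zeta)=|\tilde\eta|^2+c(\zeta).
\end{equation}
In particular $H(\fm,\cdot\,)=0$. If $H(\zeta,\zeta)=0$, then $\zeta\in\fm^\C$ by \eqref{eq:null}, and $\eta\in\fm\cap\fk=0$. So $H$ is positive definite on $\fr$, and the implicit function theorem gives $r(v)$.

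For $0\neq v\in V$ put $w=(\de r_0(v),v)$ and $w'=(\de r_0(iv),iv)$. Both vectors are $H$-orthogonal to $\fr$, hence to $\fq$. The Hessian of $\varphi$ at $0$ takes the values $H(w,w)$ on $v$ and $H(w',w')$ on $iv$. Write $w'=Jw+\zeta$ with $\zeta=\xi+i\eta\in\fq$. From $H(\zeta,w')=0$ and \eqref{eq:hessian} we get
\[
\langle\tilde\eta,w\rangle=H(\zeta,Jw)=-H(\zeta,\zeta),\qquad H(w',w')=H(Jw,Jw)-H(\zeta,\zeta).
\]
Since $H(w,w)+H(Jw,Jw)=|w|^2$, it follows that
\[
\de\dc\varphi(v,iv)=|w|^2-|\tilde\eta|^2-c(\zeta)=|w+\tilde\eta|^2+c(\zeta)\geq0 .
\]
In case of equality we would have $\eta\in\fm$ by \eqref{eq:null}. Then $w=-\tilde\eta$ would lie in $\fq$, contrary to $v\ne0$. Thus $\varphi$ is strictly plurisubharmonic near $0$.

Finally fix $s\in S$. By \eqref{eq:adapted}, the function $a\mapsto\rho(a\cdot s)$ on $P$ is critical at $a$ exactly when $\mu(a\cdot s)\in\cA$. Near $x$ this means $a\cdot s\in\cN$. In the coordinates $a=\exp(m)\exp(r)\exp(\kappa)$, with $\kappa\in\fk^\C$, the function equals $\rho(r,\exp(\kappa)\cdot s)$. It is critical at $\exp(r)$ if and only if $r=r(s)$ and $\partial_v\rho(r(s),s)$ vanishes on $\fk^\C\cdot s$. Since $\partial_v\rho(r(s),s)=\de\varphi_s$, this proves \eqref{eq:NSigma}.
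\end{proof}

\section{Complex structure on the reduced space}

\begin{proposition}\label{prop:chart}
There is a homeomorphism $\psi_x$ from an open neighborhood of $p(x)$ in $X_\alpha$ onto an open neighborhood of $\pi(0)$ in $S\hq K$ such that
\[
\psi_x\circ p=\Psi\quad\text{and}\quad\bar\varphi\circ\psi_x\circ p=\rho\qquad\text{on $\cM$ near $x$.}
\]
It pulls back holomorphic functions to sections of $\cO^\fp$, and it induces an isomorphism of the stalks at $p(x)$.
\end{proposition}

\begin{proof}
By \eqref{eq:ND}, Proposition~\ref{prop:slice}(3), \eqref{eq:NSigma} and \eqref{eq:KN}, in this order, we have homeomorphisms of germs
\[
X_\alpha\cong\cN/D\cong(\cN\cap\Sigma)/K\cong(\cM_\varphi\cap S)/K\cong S\hq K .
\]
Let $\psi_x$ be their composition. A point $y\in\cM$ near $x$ has the form $\exp(m)\exp(r(s))\cdot s$ with $s\in\cM_\varphi\cap S$. Then $\psi_x(p(y))=\pi(s)=\Psi(y)$ and $\rho(y)=\varphi(s)$. We restrict $\psi_x$ to the image of a neighborhood of $x$ in $\cM$ on which these identities hold.

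If $f$ is holomorphic on an open subset of $S\hq K$, then $f\circ\Psi$ and its $G_\alpha$-translates are $\fp$-invariant local extensions of $f\circ\psi_x\circ p$. Conversely, let a germ of $\cO^\fp$ at $p(x)$ be given by a $\fp$-invariant holomorphic germ $F$ at $x$. Averaging $F$ over $K$ changes neither its $\fp$-invariance nor its values on $\cM$. The average factors through $\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
The space $X_\alpha$ is Hausdorff because $G_\alpha$ acts properly. Let $p(y)$ lie in the domain of $\psi_x$. By Proposition~\ref{prop:chart}, applied at $x$ and at $y$, the local homeomorphism $\psi_x\circ\psi_y^{-1}$ is holomorphic near $\psi_y(p(y))$. A holomorphic homeomorphism between normal spaces is biholomorphic. Hence $\psi_x$ induces an isomorphism of stalks at $p(y)$ as well. So $\psi_x$ is an isomorphism of ringed spaces onto an open subset of the normal space $S\hq K$. If $X$ is smooth at $x$, then $S$ is open in $V\cong T_xX/\fp\cdot x$.
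\end{proof}

\section{K\"ahler structure on the reduced space}\label{sec:kaehler}

\begin{proof}[Proof of Theorem~\ref{thm:kaehler}]
Adapted potentials exist by Proposition~\ref{prop:potential}. By Proposition~\ref{prop:chart} and Theorem~\ref{thm:compact} they descend to the continuous strictly plurisubharmonic functions $\bar\varphi\circ\psi_x$.

Suppose that two of these functions are defined at $p(y)$. After translation by elements of $G_\alpha$, they come from adapted potentials $\rho_1$ and $\rho_2$ defined near $y$. By Lemma~\ref{lem:singular}(b) we have $\rho_1-\rho_2=\im h$ with $h$ holomorphic, and $h$ is $\fp$-invariant by \eqref{eq:adapted}. Averaging $h$ over $G_y$ does not change $\im h$ on $\cM$. The average factors through the map $\Psi$ constructed at $y$, so it defines a holomorphic function near $p(y)$. Thus we have a K\"ahler structure.

Now let $X$ be a manifold. The isotropy group in $G$ of a point of $\cM$ is contained in $D$. By Proposition~\ref{prop:slice}(3), the isotropy group of $\exp(m)\exp(r(s))\cdot s\in\cM$ is conjugate to $K_s$. It is conjugate to $K$ if and only if $s$ lies in the fixed point set $S^K$. So near $p(x)$ the stratum is the complex manifold $S^K\subset S\hq K$. On it $\bar\varphi=\varphi$ is smooth and strictly plurisubharmonic.

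Consider the complex submanifold $Y=\fq\times S^K$ of $X$, with projection $\Psi:Y\to S^K$. The local $P$-action preserves $Y$ and the fibers of this projection. The set
\[
\cN\cap Y=\{\exp(m)\exp(r(s))\cdot s:s\in S^K\}
\]
is a manifold, and $(\mu,\Psi):\cN\cap Y\to\cA\times S^K$ is a submersion. Hence $\cM\cap Y$ is a manifold which submerses onto the stratum. On $Y$ the function $\rho-\varphi\circ\Psi$ is non-negative, and it vanishes on $\cN\cap Y$. Therefore $\dc\rho=\Psi^*\dc\varphi$ on $T_yY$ for all $y\in\cM\cap Y$. Pulling this back to $\cM\cap Y$ and differentiating gives $\omega=\Psi^*\de\dc\varphi$ there. This is the equation which defines the reduced symplectic form.
\end{proof}

\section{Natural K\"ahler reductions}

In this section $X$ is a manifold and $G$ acts freely. Then $\mu$ is a submersion and $X_\alpha$ is a manifold. The proof just given shows that the maps $\psi_x$ are smooth charts. So a positive polarization $\fp$ gives a complex structure $I^\fp_X$ for which the reduced form is K\"ahler. The definition of $\cO^\fp$ shows that $I^\fp$ is a natural K\"ahler reduction.

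Conversely, let $I$ be any natural K\"ahler reduction at $\alpha$. We denote by $E\subset T\cM\otimes\C$ the preimage of $T^{0,1}X_\alpha$. It is an involutive distribution.

\subsection{Totally real orbits}

We use the $G$-tubes of \cite[Section 1.1]{HS} in the form $T=G\times\fu$, with $\fu$ a small ball in $\fg$. Here $G$ acts holomorphically by left multiplication. Near $\{e\}\times\fu$, the map $(g,\eta)\mapsto g\exp(i\eta)$ is a local biholomorphism to a complex Lie group with Lie algebra $\fg^\C$. Let $\lambda$ be the holomorphic $\fg^\C$-valued $1$-form on $T$ with $\lambda(\tilde\zeta)=\zeta$. It satisfies
\begin{equation}\label{eq:MC}
\de\lambda(w,w')=[\lambda(w),\lambda(w')].
\end{equation}

Call $x\in X$ \emph{regular} if $\zeta\mapsto\tilde\zeta(x)$ is injective on $\fg^\C$. Let $x\in\cM$ be regular, and let $S$ be a small complex submanifold through $x$ complementary to $\fg^\C\cdot x$. By the inverse function theorem and properness, $((g,\eta),s)\mapsto g\exp(i\eta)\cdot s$ identifies $T\times S$ with a neighborhood of $G\cdot x$. Put $B=T\times\{x\}$ and $\cM_B=\cM\cap B$. Then
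\[
T_x\cM=T_x\cM_B\oplus N,\qquad N=(\fg^\C\cdot x)^\perp .
\]

Define $A:\fg\to\fg$ by $\langle\widetilde{A\xi},\tilde\theta\rangle=\alpha([\xi,\theta])$ for all $\theta\in\fg$. Since the orbit is totally real, $A$ has norm less than $1$ for the inner product induced on $\fg$. The space $T_x\cM_B$ consists of the vectors $\tilde\xi+J\widetilde{A\xi}$, and $\lambda$ maps such a vector to $(1+iA)\xi$. Hence
\[
\lambda:T_x\cM_B\otimes\C\to\fg^\C
\]
is an isomorphism. For $w,w'\in T_x\cM_B$, corresponding to $\xi,\xi'\in\fg$, the definition of $A$ gives
\begin{equation}\label{eq:KKS}
\omega(w,w')=-\alpha([\xi,\xi'])+\alpha([A\xi,A\xi'])=-\alpha([\lambda(w),\lambda(w')]).
\end{equation}

By naturality $B_\alpha$ is a complex submanifold of $X_\alpha$. We put
\[
\fp_x=\lambda\bigl(E_x\cap(T_x\cM_B\otimes\C)\bigr).
\]
By \eqref{eq:KKS} this is a maximal isotropic subspace of $\fg^\C$. It depends only on the Hamiltonian K\"ahler structure of $B$ near $G\cdot x$. Moreover $\fp_{g\cdot x}=\Ad(g)\fp_x$ for $g\in G_\alpha$.

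\begin{lemma}\label{lem:E}
Let $s$ denote holomorphic coordinates on $S$. At every point $y\in\cM$ of $T\times S$,
\[
E_y=\{w\in T_y\cM\otimes\C:\de s(w)=0,\ \lambda(w)\in\fp_y\}.
\]
\end{lemma}

\begin{proof}
All points of $T\times S$ are regular, so it suffices to consider $y=x$. The image of $N$ in $TX_\alpha$ is the symplectic complement of $TB_\alpha$. It is therefore $I$-stable. We claim that $I=J$ on $N$.

By naturality we may replace $X$ by $X\times\C^2$, so that $\dim_\C N\geq2$. For every smooth complex curve $C\subset S$ through $x$, the submanifold $(T\times C)_\alpha$ is complex. Its tangent space meets $N$ in the complex line lying over $T_xC$. Thus $I$ preserves every $J$-complex line in $N$, and so it is a complex scalar there. Hence $I=\pm J$ on $N$, and positivity of $\omega$ gives the plus sign.

Both $\lambda$ and $\de s$ vanish on vectors of type $(0,1)$, and $\de s$ is injective on $N^{1,0}$. The formula follows.
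\end{proof}

\subsection{The polarization of a natural reduction}

\begin{lemma}\label{lem:constant}
The space $\fp_x$ is the same for all $X$ and all regular points $x\in\cM$.
\end{lemma}

\begin{proof}
A Hamiltonian K\"ahler structure on $T$ has an invariant potential which induces its momentum map \cite[Section 4.3]{HS}. Indeed, the $1$-form $\tilde\zeta\mapsto\im\mu(\zeta)$ is closed and descends to $\fu$, so it equals $\de\rho$ for an invariant function $\rho$. The $(1,1)$-forms $\de\dc\rho$ and $\omega$ have the same contractions with all $\tilde\xi$, so they are equal.

Two regular points thus give invariant potentials $\rho_0$ and $\rho_1$ on a common tube $T$. As functions on $\fu$ they satisfy $\de\rho_j(0)=\alpha$, and we arrange that $\rho_j(0)=0$. Write $s=u+iv\in\C$ and consider
\[
\rho=(1-u)\rho_0+u\rho_1+u^2\qquad\text{on }T\times S,\quad S=\{-\varepsilon<u<1+\varepsilon\}.
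\]
Along the curve $C=\{(e,0)\}\times S$ the Levi form of $\rho$ is block diagonal, and it is positive if $\varepsilon$ is small. After shrinking $\fu$, the function $\rho$ makes $T\times S$ a Hamiltonian K\"ahler manifold, with $C\subset\cM$. The structure induced on $T\times\{s\}$ depends only on $u$. For $u=0$ and $u=1$ it is one of the two given structures.

The forms $\lambda,\de s,\de\bar s$ are a complex coframe on $\cM$. Define a complex vector field $U$ on $\cM$ by $\lambda(U)=0$, $\de s(U)=0$ and $\de\bar s(U)=1$. Let $y\mapsto\zeta(y)\in\fp_y$ be a smooth local section, and define $Y$ by $\lambda(Y)=\zeta$ and $\de s(Y)=\de\bar s(Y)=0$. By Lemma~\ref{lem:E} both $U$ and $Y$ are sections of $E$, hence so is $[U,Y]$. By \eqref{eq:MC},
\[
U(\zeta)=\lambda([U,Y])\in\fp_y .
\]
Along $C$ we have $U=\partial/\partial\bar s$. Therefore $s\mapsto\fp_{((e,0),s)}$ is a holomorphic map from $S$ to a Grassmannian. It does not depend on $v$, so it is constant.
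\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:natural}]
Regular points at the level $\alpha$ exist. Indeed, for large $t$ the function $\rho_t(g,\eta)=\alpha(\eta)+t|\eta|^2$ is strictly plurisubharmonic on a small tube, and its momentum map takes the value $\alpha$ at $(e,0)$. Let $\fp$ be the common value of the spaces $\fp_x$. It is maximal isotropic and $\Ad(G_\alpha)$-stable. On a tube $E=\lambda^{-1}(\fp)$ is involutive, so $\fp$ is a subalgebra by \eqref{eq:MC}.

To prove positivity we use $\rho_t$ at the point $(e,0)$. Let $\zeta\in\fp$ and write $\zeta=\lambda(w)$ with $w\in E$. Then $\lambda(\bar w)=(1+iA)(1-iA)^{-1}\bar\zeta$. As $t\to\infty$ the inner product on $\fg$ tends to infinity, so $A\to0$. By \eqref{eq:KKS},
\[
0\leq i\,\omega(w,\bar w)=-i\,\alpha([\zeta,\lambda(\bar w)])\longrightarrow 2c(\zeta).
\]
Thus $\fp$ is a positive polarization.

For $w\in T_x\cM_B\otimes\C$ and holomorphic $F$ we have $\de F(w)=Z_{\lambda(w)}F$. It follows that for any positive polarization $\fp'$, the polarization attached to $I^{\fp'}$ contains $\fp'$ and hence equals it. This proves injectivity. Together with Lemma~\ref{lem:E} it also shows that $I=I^\fp$ at all regular points.

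It remains to treat the other points. First, $\fg^\C$ acts effectively on each connected component $X^0$ of $X$. For if $\tilde\xi+J\tilde\eta$ vanishes on $X^0$, then $[\tilde\xi,\tilde\eta]=0$ there, and $[\xi,\eta]=0$ by freeness. So $\omega(\tilde\xi,\tilde\eta)=0$ and $|\tilde\xi|^2+|\tilde\eta|^2=0$.

Now choose $k>\dim G$ and embed $X$ diagonally in $X^k$, equipped with the averages of the $k$ K\"ahler forms and momentum maps. By effectivity, the non-regular points of $(X^0)^k$ form a proper analytic subset. This subset is a countable union of complex submanifolds of positive codimension, each stable under the identity component of $G$. The momentum map is a submersion on each of them. So they meet the level set in submanifolds of positive codimension, and the regular points are dense in the level set of $(X^0)^k$. By continuity $I=I^\fp$ there. Naturality gives $I_X=I_X^\fp$.
\end{proof}

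\begin{remark}
Let $G=SU(2,1)$ preserve the Hermitian form $\operatorname{diag}(1,-1,1)$, and let $\alpha$ correspond to $i\operatorname{diag}(1,0,-1)$ under the trace form. The Borel subalgebras containing the diagonal torus are polarizations at $\alpha$. A positive one would have to contain the root vectors $E_{13},E_{32},E_{21}$, or their transposes, and no Borel subalgebra does. So there is no natural K\"ahler reduction at this level, although $G_\alpha$ is a compact torus.
\end{remark}

\section{Reductions without complex structure}

We combine the twistor space of a symplectic manifold \cite{Vai} with the device of adding a squared distance to a potential, which is used for K\"ahler extensions in \cite{HHL}.

Let $(M,\sigma)$ be a flat symplectic $2n$-manifold with integral class. Let $(W,\omega_W)$ be a symplectic vector space of dimension $2n$. Put $B=M\times W$ and $\Omega=\sigma+\omega_W$.

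\subsection{The Jacobi group}

Choose a principal $\R/\Z$-bundle $Q_M\to M$ with a connection form $\theta_M$ such that $\de\theta_M=\sigma$. On the bundle $Q=Q_M\times W$ over $B$ the connection form $\theta=\theta_M+\frac12\omega_W(w,\de w)$ has curvature $\Omega$. It is preserved by the transformations
\[
(z,w)\mapsto\bigl(z+t-\tfrac12\omega_W(b,hw),\ hw+b\bigr),\qquad h\in\Sp(W),\ b\in W,\ t\in\R/\Z .
\]
They form the Jacobi group $G$, a connected central extension of $\Sp(W)\ltimes W$ by a circle. It does not depend on $M$. For $\xi=(a,b,t)\in\fg$ we find
\[
-\theta(\tilde\xi)=-t-\omega_W(w,b)-\tfrac12\omega_W(w,aw)=:\nu(w)(\xi).
\]
The map $\nu:W\to\fg^*$ is an equivariant closed embedding. We take $\alpha=\nu(0)$, so that $G_\alpha=\Sp(W)\times\R/\Z$. There is no polarization at $\alpha$, because $\Sp(W)$ acts irreducibly on $\fg^\C/\fg_\alpha^\C\cong W^\C$.

\subsection{Flat symplectic manifolds}

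\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Let $\cT\to B$ be the bundle of complex structures on the tangent spaces which are compatible with $\Omega$. We describe such a structure by its $(0,1)$-space $L$, a complex Lagrangian subspace on which $i\Omega(v,\bar v)$ is positive definite. In an affine Darboux chart $\cT$ is an open subset of $\mathfrak H\times\R^{4n}$, where $\mathfrak H$ is the Siegel domain of all such $L\subset\C^{4n}$.

Identify $\mathfrak H\times\R^{4n}$ with the holomorphic vector bundle over $\mathfrak H$ whose fiber at $L$ is $\C^{4n}/L$. The constant sections are holomorphic. So the complex structure at a point over $L$ is the direct sum of that of $\mathfrak H$ and the one defined by $L$ on $\R^{4n}$. It is invariant under affine symplectic maps. Thus $\cT$ is a complex manifold on which $G$ acts holomorphically. The pullback of $\Omega$ to $\cT$ is a semipositive $(1,1)$-form, and its null vectors are the vectors tangent to the fibers of $\cT\to B$.

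Let $\cT'\subset\cT$ be the open set where $L$ is the graph of a linear map $W^\C\to T_mM^\C$. These maps are anti-symplectic. Hence each fiber of $\cT'\to B$ is an open subset of a principal homogeneous space for $\Sp(W^\C)$. In particular $\Sp(W)\ltimes W$ acts freely and properly on $\cT'$, and the $\Sp(W)$-orbits in the fibers are totally real of half dimension.

Choose any almost complex structure on $M$ compatible with $\sigma$. Let $\ell$ be the complex symplectic automorphism of $TM^\C$ which is $2$ on $T^{0,1}M$ and $\frac12$ on $T^{1,0}M$. Let $F\to M$ be the principal $\Sp(W)$-bundle of real anti-symplectic isomorphisms $u:W\to T_mM$. For $u\in F$ the graph of $\ell\circ u$ is Lagrangian. On it the Hermitian form is
\[
i\sigma(\ell v,\overline{\ell v})-i\sigma(v,\bar v)=3|v^{0,1}|^2+\tfrac34|v^{1,0}|^2,\qquad v\in T_mM^\C,
\]
which is positive definite. So these graphs define a closed $G$-stable submanifold $R_0\cong F\times W$ of $\cT'$. It submerses onto $B$ with totally real fibers. Since the action on $\cT'$ is free and proper modulo the central circle, there is a smooth invariant function $\delta\geq0$ on $\cT'$ which vanishes on $R_0$ and has nondegenerate Hessian normal to $R_0$.

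Put $\hat X=(\cT'\times_BQ)\times\R$, with last coordinate $\tau$. Give $\hat X$ the almost complex structure whose $(1,0)$-forms are spanned by those of $\cT'$ and by $\de\tau+i\theta$. It is integrable, because $\de\theta=\Omega$ has type $(1,1)$. We have $\dc\tau=\theta$, and $G$ acts holomorphically, freely and properly on $\hat X$. Let $R\subset\{\tau=0\}$ be the part lying over $R_0$, and consider the invariant function
\[
\rho=\tau+\tau^2+\delta .
\]
At the points of $R$,
\[
\dc\rho=\theta,\qquad\de\dc\rho=\Omega+2\,\de\tau\wedge\theta+\de\dc\delta .
\]
All three summands are semipositive there. Suppose that a vector is null for all of them. Then it is annihilated by $\de\tau$ and $\theta$. Its image $v$ in $\cT'$ is tangent to a fiber of $\cT'\to B$, and both $v$ and $Jv$ are tangent to $R_0$. Since the fibers of $R_0$ are totally real, $v=0$, and the vector vanishes.

Therefore $\omega=\de\dc\rho$ is K\"ahler on an invariant open neighborhood $X$ of $R$. It has the momentum map $\mu^\xi=-\dc\rho(\tilde\xi)$, which on $R$ equals $\nu(w)$. As $\mu$ is a submersion, $\mu^{-1}(\nu(W))$ is a closed submanifold of $X$, of dimension
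\[
\dim X-\dim G+2n=4n+\dim\Sp(W)+1=\dim R .
\]
So $R$ is open and closed in it. Removing the remaining components from $X$, we may assume that $\mu^{-1}(\nu(W))=R$. Then $\mu^{-1}(\alpha)=F\times_MQ_M$ is a principal $G_\alpha$-bundle over $M$. On it $\omega$ restricts to $\de\theta$, which is the pullback of $\sigma$. Hence $X_\alpha=(M,\sigma)$.
\end{proof}

\subsection{A compact example}

\begin{proof}[Proof of Corollary~\ref{cor:example}]
We use a solvmanifold of the kind studied by Fern\'andez and Gray \cite{FG}. On $\R^2\times\R^2$, with coordinates $(z,s,t)$, let $\Gamma$ be the group generated by the integer translations in $z$ and in $t$ and by
\[
(z,s,t)\mapsto(Cz,s+1,t),\qquad C=\begin{pmatrix}2&1\\1&1\end{pmatrix}.
\]
The quotient $M$ is a compact manifold, and $\sigma=\de z_1\wedge\de z_2+\de s\wedge\de t$ is a flat symplectic form on it. We have $b_1(M)=b_2(M)=2$. The tori $\{s=t=0\}$ and $\{z=0\}$ span $H_2(M;\mathbb Q)$, and both have area $1$. So a multiple of $\sigma$ is integral. By Theorem~\ref{thm:flat}, $M$ is a reduced space for the $15$-dimensional Jacobi group.

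Suppose that $M$ is homeomorphic to a normal complex space. A normal complex surface which is a topological manifold is smooth \cite{Mum}. A compact complex surface with even $b_1$ is K\"ahler (see \cite{Buc}). A polycyclic fundamental group of a compact K\"ahler manifold is virtually nilpotent \cite{AN}. But $\Gamma=(\Z^2\rtimes_C\Z)\times\Z$ is polycyclic and is not virtually nilpotent, because $C$ is hyperbolic. This is a contradiction.
\end{proof}

\end{document}
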